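\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of well-posedness for SVI solutions]{A short proof of well-posedness for SVI solutions to stochastic nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gess, R\"ockner and Wu proved that multi-valued stochastic diffusion equations governed by a transient Dirichlet form on a finite measure space have solutions in the sense of stochastic variational inequalities, and that these solutions are unique if the semigroup is ultrabounded. We give a short proof of their theorem which also removes the ultraboundedness assumption. The only approximation used is the Moreau--Yosida approximation of the energy in the state space, so that only equations with Lipschitz coefficients have to be solved. Existence, uniqueness and stability all follow from one $L^2$-inequality for the proximal map.
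\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Stochastic variational inequalities (SVIs) go back to R\u{a}\c{s}canu, Haussmann--Pardoux and Bensoussan--R\u{a}\c{s}canu \cite{Ra,HP,BeR}. They describe a solution of a stochastic gradient flow
\begin{equation}\label{flow}
dX_t\in-\partial\varphi(X_t)\,dt+B(t,X_t)\,dW_t
\end{equation}
through its distance to regular test processes. Only the convex energy $\varphi$ enters this description, which makes it suitable for singular and multi-valued drifts. Basic examples are the stochastic fast diffusion equation and the models of self-organized criticality, which have the form \eqref{flow} in the Sobolev space $H^{-1}$ of a bounded domain. They are special cases of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&dX_t\in L\beta(X_t)\,dt+B(t,X_t)\,dW_t\quad\text{in }[0,T]\times E,\\
&X_0=x_0\in\F_e^*.
\end{aligned}\right.
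\end{equation}
In \eqref{eq}, $\mu$ is a finite measure on a standard measurable space $(E,\mathcal B)$, and $L$ generates a strongly continuous semigroup $\{P_t\}_{t>0}$ of symmetric sub-Markovian contractions on $L^2(\mu)$. Its Dirichlet form is transient, and $\F_e^*$ is the dual of the extended Dirichlet space. The graph $\beta=\partial\psi$ comes from a convex function $\psi$, and the energy is $\varphi(v)=\int_E\psi(v)\,d\mu$. Finally, $W$ is a cylindrical Wiener process in a separable Hilbert space $U$, relative to a normal filtration $(\F_t)_{t\ge0}$ on $(\Omega,\F,\mathbb P)$.

On bounded Euclidean domains, SVI solutions were studied by Gess and R\"ockner \cite{GR} and by Neu{\ss} \cite{N}. On general measure spaces, Gess and T\"olle \cite{GT} constructed limit solutions, and R\"ockner, Wu and Xie \cite{RWX} constructed strong solutions for regular data, in both cases under further conditions on $L$. See \cite{CGT} for a recent survey. Our subject is the theorem of Gess, R\"ockner and Wu \cite[Theorem 3.6]{GRW}. It states that \eqref{eq} has an SVI solution for every square integrable initial value, and that SVI solutions are unique and Lipschitz in the initial value provided that
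\begin{equation}\label{ultra}
\|P_t\|_{L^1(\mu)\to L^2(\mu)}<\infty\quad\text{for all }t>0.
\end{equation}

The proof in \cite{GRW} follows \cite{GR}. It regularizes $\beta$ and adds a viscosity term. Solvability of the resulting quasilinear equation is taken from \cite{RWX}, where it is obtained through further approximations. The subgradient inequality for the regularized drift is at first available only against functions in $L^2(\mu)$. For uniqueness it has to be extended to all elements of finite energy, and this is done by means of \eqref{ultra} and super Poincar\'e inequalities.

We avoid all of these steps. We leave $\beta$ unchanged and replace $\partial\varphi$ in \eqref{flow} by $\eps^{-1}(I-J_\eps)$, where $J_\eps$ is the proximal map of $\varphi$ in $\F_e^*$. This drift is Lipschitz, and it satisfies a subgradient inequality against every element of $\F_e^*$. The difficulty is that this inequality contains $\varphi(J_\eps u)$, whereas the SVI contains $\varphi(u)$. It is resolved by the estimate
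\begin{equation}\label{key}
|J_\eps u|_2^2+|u-J_\eps u|_2^2\le|u|_2^2,
\end{equation}
where $|\cdot|_2$ is the norm of $L^2(\mu)$. Estimate \eqref{key} follows in a few lines from Jensen's inequality $\varphi(P_tv)\le\varphi(v)$. In It\^o's formula its second term acts as a dissipation, and forces $X^\eps-J_\eps X^\eps$ to be of order $\sqrt\eps$ in $L^2(\mu)$ along the approximate solutions $X^\eps$. Since $\varphi$ is locally Lipschitz for $|\cdot|_2$, the two energies differ by $O(\sqrt\eps)$. Thus we need neither viscosity, nor a description of $\partial\varphi$, nor the variational theory of SPDEs, nor \eqref{ultra}.

Several ingredients are due to others. Proving uniqueness by inserting approximate solutions into the SVI is the method of \cite{GR}. Lemma \ref{energy}(i) and (ii) are proved by the arguments of \cite[Propositions 5.2 and 5.3]{GRW}. The passage from Jensen's inequality to \eqref{key} is an instance of a classical argument of Br\'ezis \cite[Th\'eor\`eme 4.4]{Br}, and a similar monotone approximation of a stronger norm is used in \cite{RW,GT}. Yosida approximations of the whole drift, together with $L^p$-bounds for the resolvent and for the corresponding solutions, appear in \cite{BDR,BRR,RWX} as a tool for equations whose nonlinearity has already been regularized. What we add is the observation that the second term of \eqref{key} makes every other regularization of the drift unnecessary.

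Section \ref{prelim} fixes the notation and lists the textbook results that we use. Section \ref{main} contains the assumptions, the theorem and its proof. Section \ref{appl} treats two situations not covered by the uniqueness result of \cite{GRW}. Two deterministic lemmas, including \eqref{key}, are proved in the Appendix.

\section{Preliminaries and notations}\label{prelim}

We write $\mu(f)=\int_Ef\,d\mu$, $\langle\cdot,\cdot\rangle_2$ for the inner product of $L^2(\mu)$, and $L_2(U,\cdot)$ for spaces of Hilbert--Schmidt operators.

\subsection{Dirichlet spaces}\label{dirichlet}

Let $F_{1,2}=D(\sqrt{-L})$ and $\mathcal E(u,u)=|\sqrt{-L}u|_2^2$. We assume throughout:

\smallskip
\textbf{(T)} $\mathcal E$ is transient: there is a bounded function $g>0$ with $\mu(|u|g)\le\mathcal E(u,u)^{1/2}$ for all $u\in F_{1,2}$.
\smallskip

Let $\F_e$ be the completion of $F_{1,2}$ for the norm $\mathcal E(u,u)^{1/2}$. We put $H:=\F_e^*$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. For $\nu>0$, let $F^*_{1,2,\nu}$ be the space $F^*_{1,2}$ with the norm dual to $(\mathcal E(u,u)+\nu|u|_2^2)^{1/2}$.

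The semigroup extends to a strongly continuous semigroup of positive contractions on $L^1(\mu)$, and $\mu(fP_tv)=\mu(vP_tf)$ for $v\in L^1(\mu)$, $f\in L^\infty(\mu)$ \cite[Theorem 1.4.1]{D}. The space $F_{1,2}\cap L^\infty(\mu)$ contains $P_tL^\infty(\mu)$ and is dense in $F_{1,2}$ \cite[Theorem 1.4.2]{FOT}, hence in $\F_e$. As in \cite{GRW}, a function $v\in L^1(\mu)$ belongs to $L^1(\mu)\cap H$ if
\[
F_{1,2}\cap L^\infty(\mu)\ni u\mapsto\mu(uv)
\]
extends to an element of $H$, and it is then identified with this element. The identification is injective: if the functional vanishes, then $P_tv=0$ for all $t>0$, so $v=0$. We set
\[
V:=L^2(\mu)\cap H,\qquad \|v\|_V^2:=\|v\|^2+|v|_2^2,\qquad K:=L^\infty(\mu)\cap H.
\]

By the spectral theorem there is a unitary map $u\mapsto\hat u$ from $L^2(\mu)$ onto a space $L^2(m)$, with $m$ $\sigma$-finite, which turns $-L$ into multiplication by a function $\lambda\ge0$. By (T), $\lambda>0$ $m$-a.e. Thus $F_{1,2}$ and $\F_e$ become $L^2((1+\lambda)m)$ and $L^2(\lambda m)$. Each element $v$ of their duals has the form $v(u)=\int\hat v\hat u\,dm$ for a unique function $\hat v$, and
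\begin{equation}\label{norms}
\|v\|^2=\int\frac{\hat v^2}{\lambda}\,dm,\qquad
\|v\|_{F^*_{1,2,\nu}}^2=\int\frac{\hat v^2}{\nu+\lambda}\,dm .
\end{equation}
For $v\in L^2(\mu)$ the two meanings of $\hat v$ agree. Hence $H$ and $V$ become the separable Hilbert spaces $L^2(\lambda^{-1}m)$ and $L^2((1+\lambda^{-1})m)$. We put $|v|_2=\infty$ on $H\setminus V$. Then $|v|_2^2=\int\hat v^2dm$ for all $v\in H$, and $|\cdot|_2$ is lower semicontinuous on $H$ by Fatou's lemma.

\begin{lemma}\label{semigroup}
\textup{(i)} Multiplication of $\hat v$ by $e^{-t\lambda}$ defines a strongly continuous contraction semigroup on $H$, which maps $H$ boundedly into $V$ for $t>0$. It agrees with $P_t$ on $L^1(\mu)\cap H$, and we denote it by $P_t$ as well.

\textup{(ii)} $K$ is dense in $V$, and $V$ is dense in $H$.
\end{lemma}

\begin{proof}
(i) The first assertion follows from \eqref{norms}, dominated convergence and the boundedness of $\lambda e^{-2t\lambda}$. Let $v\in L^1(\mu)\cap H$, and define $w\in V$ by $\hat w=e^{-t\lambda}\hat v$. For all $f\in L^\infty(\mu)$ we have $\mu(fw)=v(P_tf)=\mu(vP_tf)=\mu(fP_tv)$. So $w=P_tv$.

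(ii) Since $(1-e^{-t\lambda})^2/\lambda\le t$, the operator $I-P_t$ is bounded from $L^2(\mu)$ to $V$. It maps the dense subspace $L^\infty(\mu)$ into $K$. So for $u\in V$ the element $u-P_tu$ lies in the $V$-closure of $K$. It tends to $u$ in $V$ as $t\to\infty$, because $\lambda>0$. The density of $V$ in $H$ follows from (i).
\end{proof}

\subsection{Some known results}\label{known}

Besides It\^o's formula for the squared norm of a Hilbert space and the Burkholder--Davis--Gundy (BDG) inequality \cite[Chapter 4]{DZ}, we use three classical facts.

\smallskip
\textbf{(A) Proximal maps} (\cite{M}, \cite[Chapter 12]{BC}). Let $\varphi:H\to[0,\infty]$ be proper, convex and lower semicontinuous, and let $\eps>0$. For $u\in H$, the function $\varphi+\frac1{2\eps}\|\cdot-u\|^2$ has a unique minimizer $J_\eps u$. The map $J_\eps$ is $1$-Lipschitz on $H$, $\varphi(J_\eps u)<\infty$, and
\begin{equation}\label{prox}
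\eps^{-1}\langle u-J_\eps u,v-J_\eps u\rangle\le\varphi(v)-\varphi(J_\eps u)\qquad\text{for all }v\in H.
\end{equation}

\textbf{(B) Lipschitz equations} (cf.\ \cite[Section 7.1]{DZ}). Consider an It\^o equation in $H$ with initial value in $L^2(\Omega,\F_0;H)$, whose coefficients are progressively measurable and, uniformly in $(t,\omega)$, Lipschitz and of linear growth. Its Picard iterates converge in $L^2(\Omega;C([0,T];H))$ to its unique solution.

\smallskip
\textbf{(C) The theorems of de la Vall\'ee Poussin and Dunford--Pettis} (\cite[Theorems 4.5.9 and 4.7.18]{Bo}). Let $\psi\ge0$ be continuous with $\psi(r)/|r|\to\infty$ as $|r|\to\infty$. If $\sup_n\mu(\psi(v_n))<\infty$, then $(v_n)$ has a subsequence which converges weakly in $L^1(\mu)$.

\smallskip
We also recall that a continuous embedding between separable Hilbert spaces maps Borel sets to Borel sets. Hence the measurability of a process does not depend on which of our spaces it is viewed in.

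\section{Assumptions and main results}\label{main}

The following hypotheses are those of \cite{GRW}.

\smallskip
\textbf{(H1)} $\psi:\R\to[0,\infty)$ is convex (hence continuous), and $\psi(0)=0$.

\textbf{(H2)} $\psi(r)/|r|\to\infty$ as $|r|\to\infty$.

\textbf{(H3)} For some $c>0$ and all $r\in\R$, $\inf\{|\eta|:\eta\in\beta(r)\}\le c(1+|r|)$.

\textbf{(H4)} $B:[0,T]\times K\times\Omega\to L_2(U,F_{1,2}^*)$ is progressively measurable. There are constants $C_1,C_2,C_3$ such that, for all $u,v\in K$, $\nu\in(0,1]$ and $(t,\omega)$,
\begin{align*}
&\textbf{(i)}&\|B(t,u)-B(t,v)\|^2_{L_2(U,F^*_{1,2,\nu})}&\le C_1\|u-v\|^2_{F^*_{1,2,\nu}},\\
&\textbf{(ii)}&\|B(t,u)\|^2_{L_2(U,F^*_{1,2,\nu})}&\le C_2\big(1+\|u\|^2_{F^*_{1,2,\nu}}\big),\\
&\textbf{(iii)}&\|B(t,u)\|^2_{L_2(U,L^2(\mu))}&\le C_3\big(1+|u|_2^2\big).
\end{align*}

\begin{remark}\label{extension}
Let $\nu\downarrow0$. By \eqref{norms} and monotone convergence, (i) and (ii) hold with $H$ in place of $F^*_{1,2,\nu}$. By Lemma \ref{semigroup}(ii), $B$ therefore extends by continuity in $u$ to a progressively measurable coefficient on $H$, of linear growth, with
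\begin{equation}\label{B1}
\|B(t,u)-B(t,v)\|^2_{L_2(U,H)}\le C_1\|u-v\|^2,\qquad u,v\in H.
\end{equation}
We always use this extension. Approximating $u$ in $V$ by elements of $K$ and using the lower semicontinuity of $|\cdot|_2$, we get from (iii)
\begin{equation}\label{B2}
\|B(t,u)\|^2_{L_2(U,L^2(\mu))}\le C_3(1+|u|_2^2),\qquad u\in V.
\end{equation}
\end{remark}

The energy $\varphi:H\to[0,\infty]$ is
\[
\varphi(v):=\begin{cases}\mu(\psi(v)),&v\in L^1(\mu)\cap H,\\+\infty,&\text{otherwise.}\end{cases}
\]
By Lemma \ref{energy}, it is convex and lower semicontinuous, and it is finite on $V$.

\begin{definition}\label{def}
A \emph{test pair} $(Z,G)$ consists of an adapted process $Z\in L^2(\Omega;C([0,T];H))\cap L^2([0,T]\times\Omega;L^2(\mu))$ and a progressively measurable $G\in L^2([0,T]\times\Omega;H)$ such that
\[
Z_t=Z_0+\int_0^tG_s\,ds+\int_0^tB(s,Z_s)\,dW_s,\qquad t\in[0,T].
\]
An adapted process $X\in L^2(\Omega;C([0,T];H))$ is an \emph{SVI solution} to \eqref{eq} with initial value $x_0\in L^2(\Omega,\F_0;H)$ if it has the following two properties.

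(i) (Regularity) $\varphi(X)\in L^1([0,T]\times\Omega)$.

(ii) (SVI) There is $C>0$ such that, for all test pairs $(Z,G)$ and all $t\in[0,T]$,
\begin{equation}\label{svi}
\begin{aligned}
\E\|X_t-Z_t\|^2+2\E\int_0^t\varphi(X_s)\,ds
&\le\E\|x_0-Z_0\|^2+C\,\E\int_0^t\|X_s-Z_s\|^2ds\\
&\quad+2\E\int_0^t\big(\varphi(Z_s)-\langle G_s,X_s-Z_s\rangle\big)\,ds.
\end{aligned}
\end{equation}
\end{definition}

This is \cite[Definition 3.5]{GRW}, with the square on $\|x_0-Z_0\|$ restored as in \cite{GR}. The constant $C$ may depend on $X$ but not on the test pair, which is how it is used in both papers.

\begin{theorem}\label{thm}
Assume \textup{(T)} and \textup{(H1)--(H4)}. For each $x_0\in L^2(\Omega,\F_0;H)$, equation \eqref{eq} has exactly one SVI solution. If $X$ and $Y$ are the SVI solutions with initial values $x_0$ and $y_0$, then
\begin{equation}\label{stab}
\E\sup_{t\in[0,T]}\|X_t-Y_t\|^2\le C\,\E\|x_0-y_0\|^2,
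\end{equation}
where $C$ depends only on $C_1$ and $T$.
\end{theorem}

Theorem \ref{thm} contains \cite[Theorem 3.6]{GRW} and does not assume \eqref{ultra}. For its proof, let $J_\eps$ be the proximal map of $\varphi$ and put $A_\eps:=\eps^{-1}(I-J_\eps)$. By (A), (B) and Remark \ref{extension}, the equation
\begin{equation}\label{approx}
dX^\eps_t=-A_\eps X^\eps_t\,dt+B(t,X^\eps_t)\,dW_t,\qquad X^\eps_0=x\in L^2(\Omega,\F_0;V),
\end{equation}
has a unique solution in $L^2(\Omega;C([0,T];H))$. We show that $A_\eps X^\eps$ is a subgradient of $\varphi$ at $X^\eps$ up to a small error.

\begin{proposition}\label{prop}
Put $G^\eps:=-A_\eps X^\eps$. Then $(X^\eps,G^\eps)$ is a test pair. Moreover, there is a process $r^\eps\ge0$ such that, for $ds\otimes\mathbb P$-a.e.\ $(s,\omega)$,
\begin{equation}\label{sub}
\varphi(X^\eps_s)-\langle G^\eps_s,v-X^\eps_s\rangle\le\varphi(v)+r^\eps_s\qquad\text{for all }v\in H,
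\end{equation}
and, with $C$ independent of $\eps$ and $x$,
\begin{equation}\label{error}
\E\int_0^Tr^\eps_s\,ds\le C\sqrt\eps\,\big(1+\E|x|_2^2\big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{keylemma}, $J_\eps$ maps $V$ into $V$ and satisfies \eqref{key}. Since $2\langle u-J_\eps u,u\rangle_2=|u-J_\eps u|_2^2+|u|_2^2-|J_\eps u|_2^2$, this gives
\begin{equation}\label{diss}
|A_\eps u|_2\le\eps^{-1}|u|_2,\qquad\langle A_\eps u,u\rangle_2\ge\eps^{-1}|u-J_\eps u|_2^2,\qquad u\in V.
\end{equation}

We first check that \eqref{approx} holds in $L^2(\mu)$. If $Y\in L^2([0,T]\times\Omega;V)$ is progressively measurable, then by \eqref{diss} and \eqref{B2} the integrals $\int_0^tA_\eps Y_s\,ds$ and $\int_0^tB(s,Y_s)\,dW_s$ exist in $V$. So, by induction, the Picard iterates $Y^0=x,Y^1,\dots$ of \eqref{approx} are square integrable $V$-valued processes. Put $a:=1+\E|x|_2^2$ and $N:=3(T\eps^{-2}+C_3)$. It\^o's isometry gives
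\[
1+\E|Y^{k+1}_t|_2^2\le3a+N\int_0^t\big(1+\E|Y^k_s|_2^2\big)\,ds,
\]
and hence $1+\E|Y^k_t|_2^2\le3ae^{Nt}$ for all $k$. By (B), the lower semicontinuity of $|\cdot|_2$ and Fatou's lemma, $X^\eps$ obeys the same bound. Thus $(X^\eps,G^\eps)$ is a test pair, and \eqref{approx} holds in $V$, hence in $L^2(\mu)$.

We may now apply It\^o's formula to $|X^\eps_t|_2^2$. By \eqref{diss} and \eqref{B2},
\[
1+\E|X^\eps_t|_2^2+\frac2\eps\,\E\int_0^t|X^\eps_s-J_\eps X^\eps_s|_2^2\,ds\le a+C_3\int_0^t\big(1+\E|X^\eps_s|_2^2\big)\,ds .
\]
By Gronwall's lemma, the left-hand side is at most $ae^{C_3T}$. With $C_0$ from Lemma \ref{energy}(iii), define
\[
r^\eps_s:=C_0\big(1+|X^\eps_s|_2\big)\,|X^\eps_s-J_\eps X^\eps_s|_2 .
\]
Then \eqref{error} follows from the Cauchy--Schwarz inequality.

Finally, let $(s,\omega)$ be such that $u:=X^\eps_s(\omega)\in V$. For every $v\in H$, \eqref{prox} and Lemma \ref{energy}(iii) give
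\begin{align*}
\langle A_\eps u,v-u\rangle&=\langle A_\eps u,v-J_\eps u\rangle-\eps\|A_\eps u\|^2\\
&\le\varphi(v)-\varphi(J_\eps u)\le\varphi(v)-\varphi(u)+r^\eps_s(\omega).
\end{align*}
This is \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $(Z,G)$ and $(Z',G')$ be test pairs and $D:=Z'-Z$. By It\^o's formula in $H$ and \eqref{B1},
\begin{equation}\label{ito}
\|D_t\|^2\le\|D_0\|^2+2\int_0^t\langle G'_s-G_s,D_s\rangle\,ds+C_1\int_0^t\|D_s\|^2ds+M_t,
\end{equation}
where $M$ is a continuous local martingale with $M_0=0$ and quadratic variation at most $4C_1\int_0^t\|D_s\|^4ds$. The BDG and Young inequalities give, with $C$ depending only on $C_1$,
\begin{equation}\label{bdg}
\E\sup_{s\le t}|M_s|\le\frac12\,\E\sup_{s\le t}\|D_s\|^2+C\,\E\int_0^t\|D_s\|^2ds<\infty .
\end{equation}
In particular, $\E M_t=0$.

\smallskip
\textbf{(Convergence)} Suppose that both test pairs come from Proposition \ref{prop}, for any two choices of $(\eps,x)$, with errors $r$ and $r'$. Write \eqref{sub} for $Z$ with $v=Z'_s$ and for $Z'$ with $v=Z_s$, and add. The energies are finite a.e.\ and cancel, so $\langle G'_s-G_s,D_s\rangle\le r_s+r'_s$ a.e. Now \eqref{ito}, \eqref{bdg} and Gronwall's lemma yield
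\begin{equation}\label{cauchy}
\E\sup_{t\le T}\|Z'_t-Z_t\|^2\le C\Big(\E\|Z'_0-Z_0\|^2+\E\int_0^T(r_s+r'_s)\,ds\Big),
\end{equation}
where $C$ depends only on $C_1$ and $T$.

Given $x_0$, put $x^n:=P_{1/n}x_0$. By Lemma \ref{semigroup}(i), $x^n\in L^2(\Omega,\F_0;V)$ and $x^n\to x_0$ in $L^2(\Omega;H)$. Let $(X^n,G^n,r^n)$ be given by Proposition \ref{prop} for $x=x^n$, with $\eps=\eps_n$ so small that $\E\int_0^Tr^n_s\,ds\le1/n$. By \eqref{cauchy}, $X^n$ converges in $L^2(\Omega;C([0,T];H))$ to an adapted process $X$ with $X_0=x_0$. If $Y^n$ and $Y$ are constructed in the same way from $y_0$, then \eqref{cauchy} for $X^n$ and $Y^n$ gives \eqref{stab} in the limit. It remains to show that $X$ is an SVI solution and that there is no other.

\smallskip
\textbf{(Regularity and SVI)} Let $(Z,G)$ be any test pair. Take expectations in \eqref{ito} with $(Z',G')=(X^n,G^n)$, and use \eqref{sub} with $v=Z_s$. This gives
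\begin{align*}
\E\|X^n_t-Z_t\|^2+2\E\int_0^t\varphi(X^n_s)\,ds
&\le\E\|x^n-Z_0\|^2+C_1\E\int_0^t\|X^n_s-Z_s\|^2ds\\
&\quad+2\E\int_0^t\big(\varphi(Z_s)-\langle G_s,X^n_s-Z_s\rangle\big)\,ds+\frac2n .
\end{align*}
Let $n\to\infty$ along a subsequence for which $X^n\to X$ in $C([0,T];H)$ almost surely. The lower semicontinuity of $\varphi$ and Fatou's lemma give \eqref{svi}. Its right-hand side is finite, because $\varphi(Z_s)\le C_0(1+|Z_s|_2)|Z_s|_2$ by Lemma \ref{energy}(iii). Taking $t=T$ and, say, $(Z,G)=(X^1,G^1)$, we obtain $\varphi(X)\in L^1([0,T]\times\Omega)$.

\smallskip
\textbf{(Uniqueness)} Let $\widetilde X$ be any SVI solution with initial value $x_0$. Insert the test pair $(X^n,G^n)$ into \eqref{svi} for $\widetilde X$. By \eqref{sub} with $v=\widetilde X_s$, the last integrand in \eqref{svi} is at most $\varphi(\widetilde X_s)+r^n_s$. The finite term $2\E\int_0^t\varphi(\widetilde X_s)\,ds$ cancels, and we are left with
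\[
\E\|\widetilde X_t-X^n_t\|^2\le\E\|x_0-x^n\|^2+C\,\E\int_0^t\|\widetilde X_s-X^n_s\|^2ds+\frac2n .
\]
Let $n\to\infty$ and apply Gronwall's lemma. Then $\widetilde X_t=X_t$ almost surely for each $t$. Both processes are continuous, so they are indistinguishable.
\end{proof}

\section{Applications}\label{appl}

Theorem \ref{thm} covers the fast diffusion equation, $\psi(r)=|r|^{1+\theta}/(1+\theta)$ with $0<\theta<1$, and the Zhang model, $\psi(r)=\frac12(r^+)^2+r^+$, the latter in the sense of Remark \ref{relaxed} below, since this $\psi$ vanishes for $r\le0$ and so does not satisfy (H2). Any transient Dirichlet form on $L^2(\mu)$ is allowed. Here is one for which \eqref{ultra} fails.

\begin{example}
Let $\mu$ be the standard Gaussian measure on $E=\R^d$ or $E=\R^{\mathbb N}$, and let $L+1$ be the Ornstein--Uhlenbeck operator. Then $\mathcal E(u,u)\ge|u|_2^2$, so (T) holds with $g=1$. The first coordinate function is an unbounded eigenfunction of $P_t$ in $L^2(\mu)$. Hence $P_t$ does not map $L^2(\mu)$ into $L^\infty(\mu)$, and \eqref{ultra} fails by duality. An admissible noise is $B(t,u)h=\langle h,e\rangle_U\,u+B_0h$, with $e\in U$ and $B_0\in L_2(U,L^2(\mu))$.
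\end{example}

\begin{remark}\label{relaxed}
Hypothesis (H2) serves only to make $\varphi$ lower semicontinuous. Without (H2), Theorem \ref{thm} remains true if $\varphi$ is replaced in Definition \ref{def} by its lower semicontinuous envelope $\bar\varphi$ on $H$, as is done on Euclidean domains in \cite{GR,N}. This also covers the sign fast diffusion equation, $\psi(r)=|r|$.

Indeed, our proof uses no property of the energy beyond those in Lemma \ref{energy}, so it suffices to check these for $\bar\varphi$. Property (i) is clear. Properties (ii) and (iii) hold for $\varphi$ without (H2). Together with Lemma \ref{semigroup}(i), they show that $\varphi\circ P_t$ is a continuous minorant of $\varphi$ on $H$. Hence $\bar\varphi\circ P_t\le\varphi\circ P_t\le\bar\varphi$, which is (ii). Letting $t\downarrow0$ in the second inequality gives $\varphi=\bar\varphi$ on $V$, and (iii) follows.
\end{remark}

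\section{Appendix}\label{appendix}

\subsection{Properties of the energy functional}

\begin{lemma}\label{energy}
Assume \textup{(T)} and \textup{(H1)--(H3)}.

\textup{(i)} $\varphi$ is convex and lower semicontinuous on $H$, and $\varphi(0)=0$.

\textup{(ii)} $\varphi(P_tv)\le\varphi(v)$ for all $v\in H$ and $t>0$.

\textup{(iii)} With $C_0:=c\max\{1,\mu(E)^{1/2}\}$,
\[
\varphi(u)\le\varphi(w)+C_0(1+|u|_2)\,|u-w|_2\qquad\text{for all }u,w\in V.
\]
In particular, taking $w=0$, $\varphi$ is finite on $V$.
\end{lemma}

\begin{proof}
(i) Only lower semicontinuity needs proof. Let $v_n\to v$ in $H$ with $\varphi(v_n)\le a<\infty$. By (H2) and (C), a subsequence converges weakly in $L^1(\mu)$ to some $w$. For $u\in F_{1,2}\cap L^\infty(\mu)$ we get $\mu(uw)=v(u)$, so $v=w\in L^1(\mu)\cap H$. The set $\{f\in L^1(\mu):\mu(\psi(f))\le a\}$ is convex, and it is closed by Fatou's lemma. It is therefore weakly closed, and $\varphi(v)\le a$.

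(ii) We may assume $\varphi(v)<\infty$, so that $v$ and $\psi(v)$ lie in $L^1(\mu)$. By Lemma \ref{semigroup}(i), $P_tv\in V$ may be computed in $L^1(\mu)$. Write $\psi(r)=\sup_{k\in\mathbb N}(a_kr+b_k)$. Then $b_k\le\psi(0)=0$. Since $P_t$ is positive and $P_t1\le1$,
\[
a_kP_tv+b_k\le P_t(a_kv+b_k)\le P_t(\psi(v))\qquad\mu\text{-a.e.}
\]
Take the supremum over $k$, integrate, and use that $P_t$ is a contraction on $L^1(\mu)$.

(iii) For $r,s\in\R$ and $\eta\in\beta(r)$ we have $\psi(r)\le\psi(s)+\eta(r-s)$. So (H3) gives $\psi(r)\le\psi(s)+c(1+|r|)|r-s|$. Put $r=u$ and $s=w$, integrate over $E$, and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Moreau--Yosida approximation of the energy functional}

\begin{lemma}\label{keylemma}
Let $u\in V$ and $\eps>0$. Then $J_\eps u\in V$ and
\[
|J_\eps u|_2^2+|u-J_\eps u|_2^2\le|u|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $w:=J_\eps u$ and take $v=P_tw$ in \eqref{prox}. By Lemma \ref{energy}(ii) the right-hand side of \eqref{prox} is nonpositive. Hence, by \eqref{norms},
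\[
0\le\frac1t\langle u-w,w-P_tw\rangle=\int\kappa_t\,(\hat u-\hat w)\,\hat w\,dm,\qquad\kappa_t:=\frac{1-e^{-t\lambda}}{t\lambda}.
\]
We have $0\le\kappa_t\le\min\{1,(t\lambda)^{-1}\}$, so $\kappa_t\hat u^2$ and $\kappa_t\hat w^2$ are integrable. The identity $2(\hat u-\hat w)\hat w=\hat u^2-\hat w^2-(\hat u-\hat w)^2$ now gives
\[
\int\kappa_t\big(\hat w^2+(\hat u-\hat w)^2\big)\,dm\le\int\kappa_t\,\hat u^2\,dm\le|u|_2^2 .
\]
As $t\downarrow0$, $\kappa_t\to1$ $m$-a.e., and Fatou's lemma completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDR} V. Barbu, G. Da Prato, M. R\"ockner, \emph{Existence and uniqueness of nonnegative solutions to the stochastic porous media equation}, Indiana Univ. Math. J. 57 (2008), 187--211.

\bibitem{BRR} V. Barbu, M. R\"ockner, F. Russo, \emph{Stochastic porous media equations in $\R^d$}, J. Math. Pures Appl. (9) 103 (2015), 1024--1052.

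\bibitem{BC} H.H. Bauschke, P.L. Combettes, \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, 2nd ed., Springer, Cham, 2017.

\bibitem{BeR} A. Bensoussan, A. R\u{a}\c{s}canu, \emph{Stochastic variational inequalities in infinite-dimensional spaces}, Numer. Funct. Anal. Optim. 18 (1997), 19--54.

\bibitem{Bo} V.I. Bogachev, \emph{Measure Theory}, Vol. I, Springer, Berlin, 2007.

\bibitem{Br} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CGT} I. Ciotir, D. Goreac, J.M. T\"olle, \emph{Stochastic evolution equations with nonlinear diffusivity, recent progress and critical cases}, arXiv:2510.20471.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge Univ. Press, Cambridge, 2014.

\bibitem{D} E.B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge Univ. Press, Cambridge, 1989.

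\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{GR} B. Gess, M. R\"ockner, \emph{Singular-degenerate multivalued stochastic fast diffusion equations}, SIAM J. Math. Anal. 47 (2015), 4058--4090.

\bibitem{GRW} B. Gess, M. R\"ockner, W. Wu, \emph{SVI solutions to stochastic nonlinear diffusion equations on general measure spaces}, J. Evol. Equ. 24 (2024), no. 4, Paper No. 94. Our citations refer to the version arXiv:2402.01479.

\bibitem{GT} B. Gess, J.M. T\"olle, \emph{Multi-valued, singular stochastic evolution inclusions}, J. Math. Pures Appl. (9) 101 (2014), 789--827.

\bibitem{HP} U.G. Haussmann, E. Pardoux, \emph{Stochastic variational inequalities of parabolic type}, Appl. Math. Optim. 20 (1989), 163--192.

\bibitem{M} J.J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France 93 (1965), 273--299.

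\bibitem{N} M. Neu{\ss}, \emph{Well-posedness of SVI solutions to singular-degenerate stochastic porous media equations arising in self-organized criticality}, Stoch. Dyn. 21 (2021), Paper No. 2150029.

\bibitem{Ra} A. R\u{a}\c{s}canu, \emph{Existence for a class of stochastic parabolic variational inequalities}, Stochastics 5 (1981), 201--239.

\bibitem{RW} M. R\"ockner, F.-Y. Wang, \emph{Non-monotone stochastic generalized porous media equations}, J. Differential Equations 245 (2008), 3898--3935.

\bibitem{RWX} M. R\"ockner, W. Wu, Y. Xie, \emph{Stochastic generalized porous media equations over $\sigma$-finite measure spaces with non-continuous diffusivity function}, arXiv:2107.09878.

\end{thebibliography}
\end{document}
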